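# Track-Number is Exponential in Queue-Number

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dujmović, Pór and Wood (2004) proved that every graph with queue-number $q$ has track-number at most $2^{\mathcal O(q^3)}$. We determine the correct order of growth: the maximum track-number of a graph with queue-number at most $q$ is $2^{\Theta(q)}$, lying between $3^{\lfloor q/2\rfloor}$ and $576^q$. In particular, track-number is not bounded by any polynomial in queue-number. The upper bound is attained without changing the vertex ordering of the queue layout, whereas the lower bound holds for bipartite graphs and for all orderings of the tracks. We also determine the cost of removing the edge colours from a track layout: for all $k,t\ge2$, the maximum track-number of a $(k,t)$-track graph is $2^{\Theta(kt)}$.

## 1 Introduction

A track layout distributes the vertices of a graph over ordered independent sets so that the edges between any two of these sets do not cross. A queue layout places all the vertices in one order and divides the edges into sets that do not nest. This paper determines how many tracks are needed to simulate a given number of queues. All graphs are finite, simple and undirected.

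A *$t$-track assignment* of a graph $G$ is a partition of $V(G)$ into $t$ (possibly empty) independent sets, called *tracks*, each with a total order. Edges $x_1y_2$ and $x_2y_1$ form an *X-crossing* if $x_1<x_2$ in one track and $y_1<y_2$ in another. A *$(k,t)$-track layout* is a $t$-track assignment together with a $k$-colouring of the edges in which no two edges of the same colour form an X-crossing. A graph with such a layout is a *$(k,t)$-track graph*, and $\mathsf{tn}_k(G)$ is the least $t$ for which $G$ is one. When $k=1$ we speak of a *$t$-track layout* and of the *track-number* $\mathsf{tn}(G)$.

Given a total order of $V(G)$, edges $vw$ and $xy$ are *nested* if $v<x<y<w$. A *$q$-queue layout* consists of a vertex ordering and a partition of $E(G)$ into $q$ *queues*, none of which contains two nested edges [10]. A graph with such a layout is a *$q$-queue graph*, and the *queue-number* $\mathsf{qn}(G)$ is the least such $q$.

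Every graph satisfies $\mathsf{qn}(G)\le\mathsf{tn}(G)-1$ [5]. Dujmović, Pór and Wood proved a converse, so the two parameters are tied.

**Theorem 1.** [6]

(a) *Every $q$-queue graph has track-number at most $4q\cdot4^{q(2q-1)(4q-1)}$.*

(b) *Every $(k,t)$-track graph has track-number at most $t\cdot4^{\binom k2(t-1)}$.*

Theorem 1(a) is the general bound used in later work, for example in [4]. Much better bounds are known for planar graphs [12], for graphs of bounded tree-width [13], and for graphs with a product structure [2]. Dujmović, Morin and Wood [5] proved the bound $c(2q)^{c-1}$ for $q$-queue graphs with acyclic chromatic number $c$; see also Alon and Marshall [1].

A general bound of $q^{\mathcal O(q)}$ can be assembled from the literature, although we have not seen it stated. Results of Dvořák [8] and of Dujmović and Wood [7] show that $c$ is polynomial in $q$. One can then apply the universal edge-coloured graphs of Guśpiel and Gutowski [9] to the $(2q,4q)$-track layout given in [6]. We know of no earlier lower bound that is superpolynomial in $q$.

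Our main result is that the maximum is singly exponential.

**Theorem 2.** *For every $q\ge1$,*
$$3^{\lfloor q/2\rfloor}\;\le\;\max\{\mathsf{tn}(G):\mathsf{qn}(G)\le q\}\;\le\;\tfrac1{12}\cdot576^{\,q}.$$
*The lower bound holds even for bipartite graphs.*

For $q=2$, the upper bound drops from $2^{87}$ to $27648$. We also find the right exponent in Theorem 1(b), over the whole range of $k$ and $t$.

**Theorem 3.** *For all $k,t\ge2$,*
$$(3/2)^{\lfloor kt/12\rfloor}\;\le\;\max\{\mathsf{tn}(G):\mathsf{tn}_k(G)\le t\}\;\le\;t\cdot24^{(k-1)(t-1)}.$$

Table 1 compares these results with the earlier ones.

Table 1: The maximum track-number in a graph family.

| graph family | earlier upper bound | this paper |
| --- | --- | --- |
| $q$-queue graphs | $2^{\mathcal O(q^3)}$ [6]; $2^{\mathcal O(q\log q)}$ implicit in [6, 7, 8, 9] | $2^{\Theta(q)}$ |
| $(k,t)$-track graphs, $k,t\ge2$ | $2^{\mathcal O(k^2t)}$ [6] | $2^{\Theta(kt)}$ |

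Track layouts were introduced for their use in three-dimensional straight-line grid drawings. An $n$-vertex graph with track-number $t$ has an $\mathcal O(t)\times\mathcal O(t)\times\mathcal O(n)$ drawing, and a graph with an $X\times Y\times Z$ drawing has track-number at most $2XY$; see [5] and [6, Theorem 1]. Theorem 2 therefore implies:

**Corollary 1.** *Every $n$-vertex $q$-queue graph has a $2^{\mathcal O(q)}\times2^{\mathcal O(q)}\times\mathcal O(n)$ drawing. Some $q$-queue graph has $XY\ge\frac12\cdot3^{\lfloor q/2\rfloor}$ in every $X\times Y\times Z$ drawing.* □

Section 2 encodes a layout by a monotone function on a grid. Sections 3 and 4 use this encoding to prove the upper bounds in Theorems 3 and 2, respectively. Section 5 proves both lower bounds, and Section 6 lists open problems. The proofs of Theorems 2 and 3 are self-contained.

### 1.1 Definitions

Let $[n]=\{1,\dots,n\}$. An *interval* is a set of consecutive integers. The *cuts* of $[n]$ are the numbers $\frac12,\frac32,\dots,n+\frac12$. For an integer $x$, write $x^-=x-\frac12$ and $x^+=x+\frac12$. The letters $\xi$ and $\eta$ always denote cuts.

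One track assignment *refines* another if each track of the first is contained in a track of the second and inherits its order.

## 2 Height Functions

Consider the grid $[n]\times[n']$. Call the elements of $[n]$ *columns* and the elements of $[n']$ *rows*. Let $h$ assign a value $h(\xi,\eta)\in\{0,1,\dots,k\}$ to every cut $\xi$ of $[n]$ and cut $\eta$ of $[n']$. For a grid point $(x,y)$, let
$$\overline h(x,y)=h(x^-,y^+)\qquad\text{and}\qquad\underline h(x,y)=h(x^+,y^-).$$
We say $h$ is a *height function of order $k$* if

* (H1) $h(\xi,\eta)$ is non-increasing in $\xi$ and non-decreasing in $\eta$, and
* (H2) $\overline h(x,y)\le\underline h(x,y)+1$ for every grid point $(x,y)$.

A grid point with equality in (H2) is a *step*. Steps $(x_1,y_2)$ and $(x_2,y_1)$ *cross* if $x_1<x_2$ and $y_1<y_2$.

The *transpose* of $h$ is defined by $h^T(\eta,\xi)=k-h(\xi,\eta)$. It is a height function of order $k$ on $[n']\times[n]$, since
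$$\overline{h^T}(y,x)=k-\underline h(x,y)\qquad\text{and}\qquad\underline{h^T}(y,x)=k-\overline h(x,y).\tag{1}$$
In particular, $(y,x)$ is a step of $h^T$ if and only if $(x,y)$ is a step of $h$.

**Lemma 1.** *For every $(k,2)$-track layout, with its tracks identified with $[n]$ and $[n']$, there is a height function of order $k$ for which every edge is a step.*

*Proof.* Let $h(\xi,\eta)$ be the largest size of a set of pairwise X-crossing edges $(x,y)$, all with $x>\xi$ and $y<\eta$. The edges of such a set have distinct colours, so $h\le k$. Property (H1) is immediate.

In a non-empty set counted by $h(x^-,y^+)$, the edge with the smallest column has the largest row. Deleting it leaves a set counted by $h(x^+,y^-)$, which proves (H2). If $(x,y)$ is an edge, then it can be added to any set counted by $h(x^+,y^-)$. Thus it is a step. □

**Lemma 2.** *For every $q$-queue layout, with its vertex ordering identified with $[n]$, there is a height function $h$ of order $2q$ on $[n]\times[n]$ such that $h^T=h$, and both $(x,y)$ and $(y,x)$ are steps for every edge $xy$.*

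*Proof.* For $\xi\le\eta$, let $r(\xi,\eta)$ be the largest size of a set of pairwise nested edges with all their endpoints between $\xi$ and $\eta$. Then $0\le r\le q$ and $r(\xi,\xi)=0$. Define
$$h(\xi,\eta)=\begin{cases}q+r(\xi,\eta)&\text{if }\xi\le\eta,\\ q-r(\eta,\xi)&\text{if }\xi\ge\eta.\end{cases}$$
Then (H1) holds and $h^T=h$.

Let $x<y$. Deleting the outermost edge from a set of pairwise nested edges shows that $r(x^-,y^+)\le r(x^+,y^-)+1$. If $xy$ is an edge, then equality holds, since $xy$ can be added to any set counted by $r(x^+,y^-)$. This deals with the points $(x,y)$ with $x<y$, and (1) deals with those with $x>y$. Finally, $\overline h(x,x)=\underline h(x,x)=q$. □

## 3 Trading Colours for Tracks

We first prove the upper bound in Theorem 3, in the following stronger form.

**Theorem 4.** *Every $(k,t)$-track layout can be refined to a $t\cdot24^{(k-1)(t-1)}$-track layout.*

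The proof of Theorem 1(b) in [6] pays a constant factor for each of the $\binom k2$ pairs of edge colours. We instead picture the steps of a height function as lying on $k$ monotone curves, separated by the $k-1$ regions on which $h$ equals $1,\dots,k-1$. Each row and column records a binary search tree on these regions, and there are only exponentially many such trees. The trees confine any surviving crossing to one region, where one more bit per row and column removes it.

Fix a height function $h$ of order $k$. Let $I$ be an interval and $\ell$ an integer. Two columns $x_1<x_2$ are

* *$I$-close* if there is a cut $\eta$ such that $h(\xi,\eta)\in I$ for all cuts $\xi$ with $x_1<\xi<x_2$;
* *$\ell$-clear* if there is a cut $\eta$ such that $h(x_1^-,\eta)=h(x_2^+,\eta)=\ell$.

In each case $\eta$ is a *witness*. Similarly, rows $y_1<y_2$ are $I$-close if some $\xi$ satisfies $h(\xi,\eta)\in I$ whenever $y_1<\eta<y_2$. They are $\ell$-clear if some $\xi$ satisfies $h(\xi,y_1^-)=h(\xi,y_2^+)=\ell$.

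For an interval $J$, a colouring of the columns is *$J$-good* if, for every interval $I\subseteq J$, any two $I$-close columns of the same colour are $\ell$-clear for some $\ell\in I$. It is *good* if it is $[k-1]$-good. The same terms apply to colourings of the rows. Transposition replaces each value $\ell$ by $k-\ell$ and so preserves $[k-1]$. Hence a good row colouring for $h$ is the same thing as a good column colouring for $h^T$.

The next lemma is the heart of the upper bound.

**Lemma 3.** *The columns have a good colouring with at most $12^{k-1}$ colours, and so do the rows.*

*Proof.* By transposition it suffices to consider the columns. Define $N(0)=1$ and
$$N(m)=2(m+1)+2\sum_{i=0}^{m-1}N(i)\,N(m-1-i)\qquad(m\ge1).$$
We prove by induction on $m$ that, for each interval $J$ of size $m$, there is a $J$-good colouring $\phi_J$ with at most $N(m)$ colours. If $m=0$, then no two columns are $J$-close and one colour suffices.

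Let $m\ge1$. Partition the columns greedily into intervals $X_1<X_2<\cdots$. The interval $X_s$ starts at the first column $v$ not yet used. It ends at the largest $w$ such that $w=v$ or $v,w$ are $J$-close. Let $\eta_s$ be a witness for $v,w$, or an arbitrary cut if $v=w$.

Call $x\in X_s$ *ordinary* if $h(x^-,\eta_s)$ and $h(x^+,\eta_s)$ have a common value $\ell(x)$ belonging to $J$. Otherwise call $x$ *special*. If $v<x<w$, then both values lie in $J$, so $x$ is special only if $h(\cdot,\eta_s)$ decreases at $x$. This happens at most $m-1$ times. Thus $X_s$ has at most $m+1$ special columns, which we number from left to right.

For $\ell\in J$, let $J_{<\ell}$ and $J_{>\ell}$ be the parts of $J$ below and above $\ell$. For $x\in X_s$, define
$$\phi_J(x)=\begin{cases}(s\bmod2,\ i)&\text{if $x$ is the $i$-th special column of $X_s$},\\[2pt] \big(s\bmod2,\ \ell,\ \phi_{J_{<\ell}}(x),\ \phi_{J_{>\ell}}(x)\big)&\text{if $x$ is ordinary and $\ell(x)=\ell$}.\end{cases}$$
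This uses at most $N(m)$ colours.

Suppose that $x_1<x_2$ have the same colour and are $I$-close, where $I\subseteq J$. Let $x_1\in X_s$. If $x_2\notin X_s$, then the first column $v$ of $X_{s+1}$ satisfies $x_1<v\le x_2$. So either $v=x_2$ or $v,x_2$ are $J$-close. By the greedy choice $x_2\in X_{s+1}$, contrary to the equality of the parities. Hence $x_2\in X_s$.

A special column shares its colour with no other column of $X_s$. So $x_1$ and $x_2$ are ordinary, with $\ell(x_1)=\ell(x_2)=\ell$, say. They are therefore $\ell$-clear, with witness $\eta_s$. If $\ell\in I$, we are done. Otherwise $I$ is contained in $J_{<\ell}$ or in $J_{>\ell}$. The two columns have the same colour under both $\phi_{J_{<\ell}}$ and $\phi_{J_{>\ell}}$, so we are done by induction.

It remains to show that $N(m)\le12^m$. Let $S_M=\sum_{m=0}^MN(m)/12^m$. We have $S_0=1$, and if $S_{M-1}\le\frac52$ then
$$S_M\le1+2\sum_{m\ge1}\frac{m+1}{12^m}+\frac2{12}S_{M-1}^2\le1+\frac{46}{121}+\frac{25}{24}<\frac52.$$
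Since $N(0)=1$ and $N(1)=6$, it follows that $N(m)/12^m\le\frac52-1-\frac12=1$ for all $m\ge2$. □

An *$\ell$-box* is a tuple $(x_1,x_2;y_1,y_2)$ such that $x_1<x_2$ are $\ell$-clear columns, $y_1<y_2$ are $\ell$-clear rows, and
$$\underline h(x_2,y_1)<\ell<\overline h(x_1,y_2).$$
By (1), if $(x_1,x_2;y_1,y_2)$ is an $\ell$-box of $h$, then $(y_1,y_2;x_1,x_2)$ is a $(k-\ell)$-box of $h^T$.

The row and column colourings in Lemma 3 are constructed independently. Nevertheless, they single out the same value of $\ell$.

**Lemma 4.** *Let $\phi$ and $\psi$ be good colourings of the columns and the rows. Let $(x_1,y_2)$ and $(x_2,y_1)$ be crossing steps, with $x_1<x_2$, such that $\phi(x_1)=\phi(x_2)$ and $\psi(y_1)=\psi(y_2)$. Then $(x_1,x_2;y_1,y_2)$ is an $\ell$-box for some $\ell\in[k-1]$.*

*Proof.* Let $i=h(x_2^-,y_1^+)$ and $j=h(x_1^+,y_2^-)$. By (H1), $i\le j$, and $h(\xi,\eta)\in I=\{i,\dots,j\}$ whenever $x_1<\xi<x_2$ and $y_1<\eta<y_2$. So both the columns $x_1,x_2$ and the rows $y_1,y_2$ are $I$-close. Since the two points are steps,
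$$h(x_2^+,y_1^-)=i-1\qquad\text{and}\qquad h(x_1^-,y_2^+)=j+1.\tag{2}$$
In particular, $I\subseteq[k-1]$. By goodness, there are $\ell,\ell'\in I$ and cuts $\eta,\xi$ with
$$h(x_1^-,\eta)=h(x_2^+,\eta)=\ell\qquad\text{and}\qquad h(\xi,y_1^-)=h(\xi,y_2^+)=\ell'.$$

We locate these witnesses using (H1) and (2). If $\eta<y_1$ then $\ell=h(x_2^+,\eta)\le i-1$, and if $\eta>y_2$ then $\ell=h(x_1^-,\eta)\ge j+1$. Thus $y_1<\eta<y_2$. If $\xi>x_2$ then $\ell'=h(\xi,y_1^-)\le i-1$, and if $\xi<x_1$ then $\ell'=h(\xi,y_2^+)\ge j+1$. Thus $x_1<\xi<x_2$.

Now (H1) gives $\ell=h(\xi,\eta)=\ell'$, and (2) gives the inequalities required of an $\ell$-box. □

To eliminate the $\ell$-boxes we use a greedy staircase. It is adapted from the greedy zig-zag path in [6, Lemma 11].

**Lemma 5.** *For each $\ell\in[k-1]$, there are $2$-colourings $\alpha_\ell$ of the columns and $\beta_\ell$ of the rows such that every $\ell$-box $(x_1,x_2;y_1,y_2)$ has $\alpha_\ell(x_1)\ne\alpha_\ell(x_2)$ or $\beta_\ell(y_1)\ne\beta_\ell(y_2)$.*

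*Proof.* Call a grid point $p$ *high* if $\overline h(p)>\ell$, and *low* if $\underline h(p)<\ell$. Observe that
$$\text{if $(a,b)$ is high and $(c,d)$ is low, then $c>a$ or $d<b$.}\tag{3}$$
Otherwise $\overline h(c,d)\ge\overline h(a,b)>\ell>\underline h(c,d)$, contradicting (H2).

Put $c_0=1$. For $s=1,2,\dots$, choose in turn

* a high point $(a_s,b_s)$ with $a_s\ge c_{s-1}$ and with $b_s$ minimum, and
* a low point $(c_s,d_s)$ with $d_s\ge b_s$ and with $c_s$ minimum.

When a required point does not exist, set all the remaining $b_s$ and $c_s$ to $\infty$. While the points exist, (3) gives $c_s>a_s\ge c_{s-1}$ and $b_{s+1}>d_s\ge b_s$. Define
$$\alpha_\ell(x)=|\{s\ge1:c_s\le x\}|\bmod2\qquad\text{and}\qquad\beta_\ell(y)=|\{s\ge1:b_s\le y\}|\bmod2.$$
Let $(x_1,x_2;y_1,y_2)$ be an $\ell$-box. Let $\eta$ and $\xi$ witness that its columns and its rows, respectively, are $\ell$-clear.

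**Claim.** At most one $s$ satisfies $x_1<c_s\le x_2$, and at most one $s$ satisfies $y_1<b_s\le y_2$.

*Proof.* Suppose that $x_1<c_{s-1}<c_s\le x_2$. If $\eta>b_s$, then $h(x_1^-,\eta)\ge\overline h(a_s,b_s)>\ell$, because $x_1<a_s$. If $\eta<b_s$, then $\eta<d_s$, and so $h(x_2^+,\eta)\le\underline h(c_s,d_s)<\ell$. Both cases contradict the choice of $\eta$.

Suppose that $y_1<b_s<b_{s+1}\le y_2$. If $\xi>c_s$, then $h(\xi,y_1^-)\le\underline h(c_s,d_s)<\ell$, because $y_1<d_s$. If $\xi<c_s$, then $\xi<a_{s+1}$, and so $h(\xi,y_2^+)\ge\overline h(a_{s+1},b_{s+1})>\ell$. Both cases contradict the choice of $\xi$. □

Assume that $\alpha_\ell(x_1)=\alpha_\ell(x_2)$. By the claim, $c_{s-1}\le x_1<x_2<c_s$ for some $s\ge1$. The point $(x_1,y_2)$ is high, so $b_s\le y_2$ by the minimality of $b_s$. The point $(x_2,y_1)$ is low and $x_2<c_s$, so $y_1<b_s$ by the minimality of $c_s$. By the claim, $s$ is the only index with $y_1<b_s\le y_2$. Hence $\beta_\ell(y_1)\ne\beta_\ell(y_2)$. □

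*Proof of Theorem 4.* First let $t=2$, and let $h$ be the height function from Lemma 1. Take good colourings $\phi$ and $\psi$ from Lemma 3, and the colourings $\alpha_\ell,\beta_\ell$ from Lemma 5. Split the first track according to the value of $(\phi,\alpha_1,\dots,\alpha_{k-1})$, and the second according to $(\psi,\beta_1,\dots,\beta_{k-1})$. Each track splits into at most $12^{k-1}2^{k-1}=24^{k-1}$ parts. By Lemma 4, an X-crossing between two parts would give an $\ell$-box for some $\ell\in[k-1]$, and this box would contradict Lemma 5.

For general $t$ we take a common refinement, as in [6]. Apply the case $t=2$ to every pair of tracks. Each track is thereby partitioned in $t-1$ ways, and the common refinement of these partitions has at most $24^{(k-1)(t-1)}$ parts. No X-crossing remains. □

## 4 From Queues to Tracks

The next result gives the upper bound in Theorem 2. The symmetry in Lemma 2 lets one good colouring serve for both rows and columns.

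**Theorem 5.** *Given a $q$-queue layout of a graph $G$, there is a track layout of $G$ with at most $576^q/12$ tracks, each ordered as in the queue layout.*

*Proof.* Let $h$ be the height function of order $2q$ from Lemma 2. Let $\phi$ be a good colouring of the columns with at most $12^{2q-1}$ colours. Since $h^T=h$, it is also a good colouring of the rows. Using Lemma 5, colour each vertex $v$ by
$$\chi(v)=\big(\phi(v),\alpha_1(v),\beta_1(v),\dots,\alpha_q(v),\beta_q(v)\big).$$
There are at most $12^{2q-1}4^q=576^q/12$ colours.

We claim that there are no steps $(x_1,y_2)$ and $(x_2,y_1)$ with
$$x_1<x_2,\qquad y_1<y_2,\qquad\chi(x_1)=\chi(x_2),\qquad\chi(y_1)=\chi(y_2).\tag{4}$$
Otherwise, by Lemma 4, $(x_1,x_2;y_1,y_2)$ is an $\ell$-box for some $\ell\in[2q-1]$. Since $h^T=h$, the tuple $(y_1,y_2;x_1,x_2)$ is a $(2q-\ell)$-box. One of $\ell$ and $2q-\ell$ is at most $q$, and the corresponding box contradicts Lemma 5.

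If $vw$ were an edge with $v<w$ and $\chi(v)=\chi(w)$, then the steps $(v,w)$ and $(w,v)$ would satisfy (4). Hence the colour classes are independent. Order each class as in the queue layout. An X-crossing would again give two steps satisfying (4), so the classes form a track layout. □

## 5 Lower Bounds

We prove the lower bound in Theorem 2 in a form that also allows edge colours.

**Theorem 6.** *For all $k,r\ge1$, there is a bipartite graph $G$ with $\mathsf{qn}(G)\le2kr$ and $\mathsf{tn}_k(G)\ge3^r$.*

The graph is obtained by repeatedly substituting a fixed graph of large girth into itself. Each substitution costs $2k$ queues. It divides by almost three our bound on the proportion of certain vertices that one track can hold.

### 5.1 Large Girth with Few Queues

The following construction uses Magnus's representation of the free group by non-commutative power series [11], with its usual lexicographic order. The connection between orderable groups and queue layouts appears in the work of Bonnet, Geniet, Tessera and Thomassé [3].

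**Lemma 6.** *Let $d\ge1$ and $g\ge2$ be integers, and let $\delta>0$. There is a non-empty finite totally ordered set $Z$, partitioned into sets $U$ and $W$ of equal size, and there are partial maps $f_1,\dots,f_d$ from $Z$ to $Z$, such that:*

(a) *on its domain, each $f_i$ is strictly increasing and satisfies $f_i(z)>z$;*

(b) *each $f_i$ is defined on at least $(1-\delta)|Z|$ elements, and maps $U$ into $W$ and $W$ into $U$;*

(c) *the edges $z\,f_i(z)$, over all $i$ and $z$, are distinct and form a graph $F$ with no cycle of length at most $g$.*

*Proof.* Let $R$ be the ring of integer polynomials in non-commuting variables $X_1,\dots,X_d$, modulo all monomials of degree greater than $g$. Every element with constant term $1$ is invertible in $R$. Let $D$ be the number of monomials of degree between $1$ and $g$, and let $M\ge D/\delta$ be an even integer.

Let $Z$ consist of the elements of $R$ in which, for $0\le e\le g$, every monomial of degree $e$ has its coefficient in $[M^e]$. In particular, the constant term is $1$. Define $f_i(z)=(1+X_i)z$ whenever this product lies in $Z$.

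(a) List the monomials in order of non-decreasing degree. Put $z<z'$ if the first non-zero coefficient of $z'-z$ is positive. Left multiplication by $1+X_i$ does not alter the first non-zero term of an element, so $f_i$ is strictly increasing. Moreover, $f_i(z)-z=X_iz$ is non-zero and has non-negative coefficients.

(b) Multiplication by $1+X_i$ adds the coefficient of each monomial $\mu$ to that of $X_i\mu$. So no coefficient decreases, and a coefficient of degree $e\ge1$ increases by at most $M^{e-1}$. Thus $f_i(z)$ is defined unless, for some $e\ge1$, a coefficient of degree $e$ exceeds $M^e-M^{e-1}$. This excludes at most a proportion $D/M\le\delta$ of $Z$.

Divide $Z$ into $U$ and $W$ by the parity of the sum of the coefficients of $X_1,\dots,X_d$. Each $f_i$ changes this parity, and $|U|=|W|$ since $M$ is even.

(c) Regard $F$ as a multigraph. A cycle of length at most $g$ through $z$, including a pair of parallel edges, gives an identity $\pi z=z$, where
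$$\pi=(1+X_{i_1})^{e_1}\cdots(1+X_{i_m})^{e_m}.$$
Here $1\le m\le g$, each $e_j\ne0$, and $i_j\ne i_{j+1}$ for all $j<m$. Since $z$ is invertible, $\pi=1$. However, the monomial $X_{i_1}\cdots X_{i_m}$ arises only by taking the linear term of every factor. Its coefficient in $\pi$ is therefore $e_1\cdots e_m\ne0$, a contradiction. □

The graph $F$ is bipartite, has maximum degree at most $2d$, and has at least $(1-\delta)\,2d\,|U|$ edges. We say that the edge $z\,f_i(z)$ has *type* $i$.

### 5.2 Substitution

Let $H$ be a bipartite graph with sides $U$ and $W$, and let $r\ge0$. We define a bipartite graph $G_r(H)$ whose vertices are words of two kinds.

* The *terminals* are the words in $U^r$.
* For $j\in[r]$, the *hubs of level $j$* are the words $\mathbf uw$ with $\mathbf u\in U^{j-1}$ and $w\in W$.

For each edge $uw$ of $H$, every hub $\mathbf uw$ is adjacent to every terminal with prefix $\mathbf uu$. There are no other edges. Thus $G_0(H)$ is a single terminal. For $r\ge1$ and $u\in U$, the words beginning with $u$ induce a copy of $G_{r-1}(H)$.

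**Lemma 7.** *If $F$ is the graph in Lemma 6, then $\mathsf{qn}(G_r(F))\le dr$.*

*Proof.* No vertex is a proper prefix of another. Order the vertices lexicographically, using the order on $Z$. For $j\in[r]$ and $i\in[d]$, let $Q_{j,i}$ consist of the edges that meet a hub of level $j$ and arise from an edge of type $i$.

For each edge in $Q_{j,i}$, there are $\mathbf u\in U^{j-1}$ and $z\in Z$ such that its left endpoint has prefix $\mathbf uz$ and its right endpoint has prefix $\mathbf uf_i(z)$. One of these two prefixes is its hub. Consider two edges of $Q_{j,i}$, with left prefixes $\mathbf uz\le\mathbf u'z'$. If the prefixes are equal, then the edges share their hub. Otherwise $\mathbf uf_i(z)<\mathbf u'f_i(z')$, so the right endpoints appear in the same order as the left endpoints. In neither case are the edges nested. □

**Lemma 8.** *Let $H$ be a bipartite graph with sides $U\ne\emptyset$ and $W$, and with no cycle of length at most $2b$, where $b$ is a positive integer. Suppose that every vertex of $U$ has degree at most $\Delta$, and that $|E(H)|\ge(1-\delta)\Delta|U|$ with $\delta>0$. Let $k,t\ge1$ satisfy $kt/b<\Delta-1$, and put*
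$$\rho=\frac{k|W|/|U|+\delta\Delta}{\Delta-1-kt/b}.$$
*In every $(k,t)$-track layout of $G_r(H)$, each track contains at most $\rho^r|U|^r$ terminals. Hence, if such a layout exists, then $t\rho^r\ge1$.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$ and fix a track $T$. Let $S\subseteq U$ be the set of first letters of the terminals in $T$. By induction, applied to the copies of $G_{r-1}(H)$, the track $T$ contains at most $|S|\,\rho^{r-1}|U|^{r-1}$ terminals. So it suffices to prove that $|S|\le\rho|U|$. We may assume that $S\ne\emptyset$.

For each $u\in S$, choose a terminal $z_u\in T$ beginning with $u$. Order $S$ according to the positions of these terminals in $T$. Divide $S$ into consecutive segments $S_1,\dots,S_m$, each of size $b$ except that the last may be smaller. Then $m-1\le|S|/b$.

Each $w\in W$ is a hub of level $1$, and it is adjacent to $z_u$ whenever $uw\in E(H)$. For $w\in W$ and an edge colour $c$, say that $(w,c)$ is *present* in $S_i$ if $wz_u$ is an edge of colour $c$ for some $u\in S_i$. Say that $(w,c)$ *straddles* $i\in[m-1]$ if it is present in one of $S_1,\dots,S_i$ and in one of $S_{i+1},\dots,S_m$.

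Suppose that $(w,c)$ and $(w',c)$ both straddle $i$, where $w<w'$ lie in a common track. Take an edge of colour $c$ from $w$ to a segment after $S_i$, and an edge of colour $c$ from $w'$ to one of $S_1,\dots,S_i$. These edges form a monochromatic X-crossing, which is impossible. Hence at most $kt$ pairs straddle each $i$.

There are $k|W|$ pairs in all, and a pair present in $p$ segments straddles at least $p-1$ indices. Every vertex of the neighbourhood $N_H(S_i)$ belongs to a pair that is present in $S_i$. Therefore
$$\sum_{i=1}^m|N_H(S_i)|\le k|W|+kt(m-1)\le k|W|+\frac{kt}{b}|S|.$$

A cycle in $H[S_i\cup N_H(S_i)]$ would have length at most $2b$. So this subgraph is a forest, and it has at most $|S_i|+|N_H(S_i)|$ edges. On the other hand, the number of edges of $H$ incident to $S$ is at least
$$|E(H)|-\Delta(|U|-|S|)\ge\Delta|S|-\delta\Delta|U|.$$
Combining these estimates gives
$$\Delta|S|-\delta\Delta|U|\le|S|+k|W|+\frac{kt}b|S|,$$
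which rearranges to $|S|\le\rho|U|$. □

*Proof of Theorem 6.* Let $t=3^r-1$. Take $F$ from Lemma 6 with $d=2k$ and $g=2b$, where $b$ and $\delta$ are chosen below. Lemma 8 applies to $F$ with $\Delta=4k$ and $|W|=|U|$. As $b\to\infty$ and $\delta\to0$,
$$\rho\to\frac k{4k-1}\le\frac13.$$
So we can choose $b$ and $\delta$ with $t\rho^r<1$. Then $G_r(F)$ has no $(k,t)$-track layout, while $\mathsf{qn}(G_r(F))\le2kr$ by Lemma 7. □

*Proof of Theorem 2.* The upper bound is Theorem 5. The lower bound is trivial for $q=1$. For $q\ge2$, it is Theorem 6 with $k=1$ and $r=\lfloor q/2\rfloor$. □

*Proof of Theorem 3.* The upper bound is Theorem 4. For the lower bound, let $r=\lfloor kt/12\rfloor$. We may assume that $r\ge1$.

Take $F$ from Lemma 6 with $d=2$ and $g=2b$. Form $F'$ by splitting each $w\in W$ into two vertices $w_1$ and $w_2$, where $w_i$ receives the edges of type $i$. A cycle in $F'$ gives a closed trail of the same length in $F$, so $F'$ has no cycle of length at most $2b$.

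Apply Lemma 8 to $F'$ with $\Delta=4$, one edge colour, and $t'=\lceil(3/2)^r\rceil-1$ tracks. The second side of $F'$ has $2|U|$ vertices, so $\rho\to\frac23$ as $b\to\infty$ and $\delta\to0$. Since $t'<(3/2)^r$, we can choose $b$ and $\delta$ with $t'\rho^r<1$. Thus $\mathsf{tn}(G_r(F'))\ge(3/2)^r$.

It remains to give a $(k,t)$-track layout of $G_r(F')$. Put all the terminals in one track, in lexicographic order. For $j\in[r]$ and $i\in[2]$, let $A_{j,i}$ be the set of hubs $\mathbf uw_i$ of level $j$, ordered lexicographically by $\mathbf uw$.

An edge at $\mathbf uw_i$ ends at a terminal with prefix $\mathbf uf_i(w)$ or $\mathbf uf_i^{-1}(w)$. Both $f_i$ and $f_i^{-1}$ are strictly increasing. So if we use one colour for each of these two cases, the edges between $A_{j,i}$ and the terminals have no monochromatic X-crossing.

A track can therefore hold $\lfloor k/2\rfloor$ of the sets $A_{j,i}$, placed one after another and using disjoint pairs of colours. There are no edges between hubs, and
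$$\lfloor k/2\rfloor(t-1)\ge kt/6\ge2r.$$
Hence the remaining $t-1$ tracks hold all $2r$ sets. □

## 6 Open Problems

Theorem 2 fixes the exponent up to a constant factor, but it does not determine the base. Let $\tau(q)$ be the maximum track-number of a $q$-queue graph. Does $\tau(q)^{1/q}$ converge, and if so, where in $[\sqrt3,576]$ is its limit?

By Theorems 5 and 6, the maximum of $\mathsf{tn}_k$ over $q$-queue graphs is $2^{\Theta(q)}$ for every fixed $k$. Theorem 6 also shows that polynomially many tracks require $k\in\Omega(q/\log q)$ edge colours, while $2q$ colours and $4q$ tracks always suffice [6]. What is the exact trade-off when $k$ grows with $q$?

Finally, the graphs in Section 5 have very large degree and tree-width. Can the track-number be exponential in $q$ for $q$-queue graphs of maximum degree $\mathcal O(q)$? Can it be exponential in the tree-width?
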